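\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M_{-}}
\newcommand{\e}{\mathbf e}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Counterexamples to the Bieberbach conjecture in the ball]{Counterexamples to the Bieberbach conjecture in $S^0(\B^2)$ and for starlike maps of $\B^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
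Bracci proved the sharp bound $|a^1_{0,2}|\leq 3\sqrt3/2$ in the class $S^0(\B^2)$, and Bracci and Roth proposed Bieberbach-type bounds for all the pure coefficients. We show that their bound $|a^1_{m,0}|\leq m$ fails for every $m\geq 3$, that their bound for $a^1_{0,m}$ fails for every $m\geq 6$, and that both coefficients can exceed $1.21\,m$ when $m$ is large. We also disprove the Bieberbach conjecture for starlike maps of $\B^n$, $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B^n$ be the Euclidean unit ball of $\C^n$ and $\D:=\B^1$. A {\sl normal Loewner chain} is a family $(f_t)_{t\geq0}$ of univalent maps $\B^n\to\C^n$ with increasing images, such that $f_t(0)=0$, $d(f_t)_0=e^t{\sf id}$ and $\{e^{-t}f_t\}$ is normal. The initial elements $f_0$ of such chains form the compact class $S^0(\B^n)$ of maps with {\sl parametric representation} (see \cite{GHK}, \cite{GK}). It contains the normalized starlike maps, and for $n=1$ it is the class of all normalized univalent functions.

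Denote by $a^j_\al$ the coefficient of $z^\al$ in the $j$-th component of a map, and set
\[
A_m:=\max_{f\in S^0(\B^2)}|a^1_{m,0}|,\qquad B_m:=\max_{f\in S^0(\B^2)}|a^1_{0,m}|.
\]
It is known that $A_2=2$. By means of his shearing process, Bracci \cite{B} proved that $B_2=\frac{3\sqrt3}{2}$, the maximum being attained by the bounded map
\[
\Phi(z_1,z_2)=(z_1+\tfrac{3\sqrt3}{2}z_2^2,z_2).
\]
The method was later carried over to other classes and domains, see \cite{GHKK}, \cite{HK}. As for higher orders, Bracci and Roth \cite{BR} formulated a Bieberbach-type conjecture, asking whether for all $m\geq3$
\begin{equation}\label{conj}
A_m\leq m\qquad\hbox{and}\qquad B_m\leq u_m:=\frac{(m+1)^{(m+1)/2}}{m^{m/2}}.
\end{equation}
The first inequality would extend de Branges' theorem, and the second, as $u_2=\frac{3\sqrt3}{2}$, would extend Bracci's theorem.

Both are false. Our main result settles the first one in the whole range:

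\begin{theorem}\label{main}
$A_m>m$ for every $m\geq 3$.
\end{theorem}

For starlike maps there is an older conjecture, due to Graham, Hamada and Kohr \cite{GHK} (see \cite[Conjecture 1.2]{ASD} for a recent account). On the Euclidean ball it asserts that $|\langle \frac1{m!}d^mf_0(v,\dots,v),v\rangle|\leq m$ for every normalized starlike $f$ and every unit vector $v$. This is false as well:

\begin{theorem}\label{star}
For every sufficiently large $m$ there exists a normalized starlike map of $\B^3$ with $|a^1_{m,0,0}|>m$.
\end{theorem}

The second inequality in \eqref{conj} does not even have the right order of growth, since $u_m\sim\sqrt{em}$:

\begin{theorem}\label{shear}
$B_m>0.72\,m$ for $m\geq5$, and $B_m>u_m$ for every $m\geq6$.
\end{theorem}

Finally, the bound $m$ is exceeded by a definite factor:

\begin{theorem}\label{asym}
Both $\liminf_{m\to\infty} A_m/m$ and $\liminf_{m\to\infty} B_m/m$ are at least
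\[
\Lambda:=2\exp\left(-\tfrac{\pi}{2}(\sqrt3-\sqrt2)\right)=1.2139\ldots
\]
\end{theorem}

In particular, there is $c>0$ such that $A_m\geq(1+c)m$ for all $m\geq3$.

Theorems \ref{main} and \ref{star} are proved in Sections \ref{rot} and \ref{secstar} by a second variation at the Koebe function. This is a classical tool in one variable (see, {\sl e.g.}, \cite{Bo}). What is new in the ball is that the flow can change the direction of a point while its complex radius follows the Koebe flow up to an error of order four. Theorem \ref{shear} is proved in Section \ref{secshear}. Theorem \ref{asym} is proved in Section \ref{secasym}, where two antipodal boundary points are steered close to each other.

All the examples extend to higher dimensions by letting the map be the identity in the additional variables.

\section{Rotating the Koebe flow}\label{rot}

\subsection{Notation and known facts}
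Let $\M$ be the class of holomorphic maps $H:\B^n\to\C^n$ with $H(0)=0$, $dH_0=-{\sf id}$ and $\Re\langle H(z),z\rangle\leq0$. A {\sl Herglotz vector field} is a map $G(z,t)$, measurable in $t$, with $G(\cdot,t)\in\M$. Its {\sl flow} is the solution of $\de_t\v_t=G(\v_t,t)$, $\v_0={\sf id}$. We use the following facts (see \cite{GHK}, \cite[Chapter 8]{GK}).
\begin{itemize}
\item[(F1)] The limit $\lim_{t\to\infty}e^t\v_t$ exists, and $S^0(\B^n)$ is the set of all such limits. Hence $S^0(\B^n)$ is invariant under unitary conjugation, and $e^TF\circ\v_T\in S^0(\B^n)$ whenever $F\in S^0(\B^n)$ and $T\geq0$.
\item[(F2)] If $G(\cdot,t)=H$ for all $t$, the limit $F$ is starlike and $dF_zH(z)=-F(z)$. We say that $H$ {\sl generates} $F$.
\item[(F3)] Every $f\in S^0(\B^n)$ satisfies $\|f(z)\|\leq\|z\|/(1-\|z\|)^2$.
\end{itemize}
Let $h:\D\to\D$ be univalent, with $h(0)=0$ and $x:=h'(0)>0$. By Loewner's classical theorem, $h$ is a limit of maps belonging to flows of Herglotz vector fields on $\D$. Thus (F1) and compactness give
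\begin{equation}\label{pre}
f\in S^0(\B^2)\ \Longrightarrow\ x^{-1}f(xz_1,h(z_2))\in S^0(\B^2).
\end{equation}

We write $[g]_m$ for the $m$-th Taylor coefficient of $g$ at $0$. For $\xi\in\D$ let
\[
k(\xi)=\frac{\xi}{(1-\xi)^2},\quad p(\xi)=\frac{1-\xi}{1+\xi},\quad \chi(\xi)=\frac{\xi}{(1+\xi)^2},\quad \ell(\xi)=\frac12\log\frac{1+\xi}{1-\xi}.
\]
The {\sl Koebe flow} $\kappa_t:=k^{-1}(e^{-t}k)$ solves $\de_t\kappa_t=-\kappa_tp(\kappa_t)$. Note that
\begin{equation}\label{ids}
\xi p'=-2\chi,\qquad \xi p\,\ell'=\chi,\qquad \xi k'=k/p,\qquad e^{2\ell}=1/p=\sqrt{1+4k}.
\end{equation}
Finally, $\e(\theta):=(\cos\theta,\sin\theta)$ for $\theta\in\C$, and $R_\theta$ is the rotation of $\C^2$ by the real angle $\theta$.

\subsection{Turning a slice}
The following vector field generates $(k(z_1),z_2\sqrt{k'(z_1)k(z_1)/z_1})$, a map whose starlikeness is known from \cite{GHKS}. We include the short verification.

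\begin{lemma}
The map $H(z):=-p(z_1)z+\chi(z_1)(0,z_2)$ belongs to $\M$.
\end{lemma}
\begin{proof}
Let $w=z_1/(1+z_1)$. Then $\Re w<1/2$, $p(z_1)=1-2w$ and $\chi(z_1)=w-w^2$. Moreover $|z_1|^2\Re p(z_1)=(1-|z_1|^2)|w|^2\geq|z_2|^2|w|^2$. Hence
\[
-\Re\langle H(z),z\rangle\geq|z_2|^2\left(|w|^2+\Re(1-3w+w^2)\right)=|z_2|^2(1-\Re w)(1-2\Re w)\geq0.\qedhere
\]
\end{proof}

\begin{proposition}\label{turn}
Let $T>0$, $N\geq1$, and let $P$ be a real polynomial with $P(0)=0$. There exist a holomorphic function $\Theta=P+O(\xi^{N+1})$ on $\D$ and Herglotz vector fields $G^\ep$, $\ep\in\R$, whose flows satisfy
\[
\v^\ep_T(\xi,0)=\kappa_T(\xi)\,\e(\ep\Theta(\xi))+O(\ep^3)\qquad(\ep\to0)
\]
uniformly for $|\xi|\leq1/2$.
\end{proposition}
\begin{proof}
Fix $0<t_1<\dots<t_N\leq T$. For real $c_1,\dots,c_N$, let $\eta:=\sum_jc_j\mathbf 1_{[0,t_j]}$ and
\[
G^\ep(\cdot,t):=R_{\ep\eta(t)}\circ H\circ R_{-\ep\eta(t)}.
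\]
Since $(0,1)=\sin\al\,\e(\al)+\cos\al\,\e'(\al)$, the curve $\zeta(t)\e(\theta(t))$ is the trajectory starting at $(\xi,0)$ provided $\zeta(0)=\xi$, $\theta(0)=0$ and, with $\al:=\theta-\ep\eta$,
\begin{align*}
\dot\zeta&=-\zeta p(\zeta\cos\al)+\zeta\chi(\zeta\cos\al)\sin^2\al=-\zeta p(\zeta)+O(\al^4),\\
\dot\theta&=\chi(\zeta\cos\al)\sin\al\cos\al=\al\chi(\zeta)+O(\al^3).
\end{align*}
The terms of order $\al^2$ in the first equation cancel because $\xi p'=-2\chi$. By Gronwall's inequality, on $[0,T]$ we have $\zeta=\kappa_t+O(\ep^4)$ and $\theta=\ep\Theta_t+O(\ep^3)$, where
\[
\dot\Theta_t=(\Theta_t-\eta)\chi(\kappa_t),\qquad\Theta_0=0.
\]
Let $E_t:=e^{\ell(\kappa_t)}=(1+4e^{-t}k)^{1/4}$. By \eqref{ids}, $\dot E_t=-\chi(\kappa_t)E_t$, so that $\de_t(E_t\Theta_t)=\eta\dot E_t$. Therefore, near $\xi=0$,
\[
E_T\Theta_T=\sum_jc_j(E_{t_j}-E_0)=\sum_{l\geq1}\binom{1/4}{l}(4k)^l\sum_jc_j(e^{-lt_j}-1).
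\]
None of the binomial coefficients vanishes. The determinant of $(e^{-lt_j}-1)_{l,j=1}^N$ is the Vandermonde determinant of $1,e^{-t_1},\dots,e^{-t_N}$, hence is not zero. Since $k=\xi+O(\xi^2)$ and $E_T=1+O(\xi)$ have real coefficients, we can choose the $c_j$ so that $\Theta:=\Theta_T$ agrees with $P$ up to order $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x:=e^{-T}=9/10$ and $b\in\R$. The map $K(z):=(k(z_1),z_2)$ is starlike, so by (F1)
\[
f:=e^TR_{\ep b}\circ K\circ R_{-\ep b}\circ\v_T^\ep\in S^0(\B^2),
\]
with $\v^\ep_T$ as in Proposition \ref{turn}. Setting $\al:=\ep(\Theta-b)$, the first component of $f(\xi,0)$ is
\[
e^T\big(\cos(\ep b)\,k(\kappa_T\cos\al)-\sin(\ep b)\,\kappa_T\sin\al\big)+O(\ep^3)=k+\ep^2V+O(\ep^3),
\]
where
\begin{align*}
V&:=-\tfrac12b^2k-\tfrac12(\Theta-b)^2X-b(\Theta-b)Y,\\
X&:=e^T\kappa_Tk'(\kappa_T)=\xi+(2+2x)\xi^2+(3+8x-2x^2)\xi^3+\dots,\\
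Y&:=e^T\kappa_T=\xi+(2-2x)\xi^2+(3-8x+5x^2)\xi^3+\dots
\end{align*}
By Cauchy's estimates, $a^1_{m,0}=m+\ep^2[V]_m+O(\ep^3)$. So it suffices to arrange $[V]_m>0$.

If $m\geq4$, take $b=0$ and $\Theta=\xi-M\xi^{m-2}+O(\xi^{m-1})$. Then $\Theta^2=\xi^2-2M\xi^{m-1}+O(\xi^m)$, and $[V]_m=M-\frac12[X]_{m-2}$ is positive for large $M$.

If $m=3$, take $b=1$ and $\Theta=4x\xi+O(\xi^3)$. Then
\[
V=-\tfrac12k-\tfrac12X+Y+\Theta(X-Y)-\tfrac12\Theta^2X,
\]
and $[V]_3=(6x^2-12x)+16x^2-8x^2=2x(7x-6)>0$.
\end{proof}

\section{A starlike counterexample}\label{secstar}

For a starlike map the vector field cannot depend on time. A third variable allows us to replace the rotations of Section \ref{rot} by a steady rotation around the $z_1$-axis. Write $z=(z_1,z')\in\C^3$, $Q:=z_2^2+z_3^2$ and $Jz':=(-z_3,z_2)$. Adding a multiple of $Q$ to the first component, as we do below, is an idea of Muir \cite{M}.

\begin{proposition}
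For $0\leq\mu\leq1/32$, the class $\M$ of $\B^3$ contains
\[
H_\mu(z):=-p(z_1)z+\left(\frac{Q}{(1+z_1)^2}+\frac{Q^2}{64(1+z_1)^3},\ \mu\chi(z_1)Jz'\right).
\]
\end{proposition}
\begin{proof}
If $\|v\|=1$ and $|v_1|<1$, the function $\langle H_\mu(\xi v),v\rangle/\xi$ is holomorphic near $\overline\D$. By the maximum principle and continuity, it is enough to prove $\Re\langle H_\mu(z),z\rangle\leq0$ when $\|z\|=1$ and $z_1=re^{i\vartheta}$, $r<1$.

Put $\delta:=1-r^2=\|z'\|^2$, $\rho:=|1+z_1|$ and $s:=\delta/\rho$. Since $|Q|\leq\delta$, we can write
\[
Q=\delta\sigma e^{i\vartheta}(1+z_1)^2/\rho^2,\qquad|\sigma|\leq1.
\]
The number $\langle Jz',z'\rangle$ is purely imaginary, of modulus $\delta\sqrt{1-|\sigma|^2}$. Also $\Re p(z_1)=\delta/\rho^2$ and $|\Im\chi(z_1)|=\delta|\Im z_1|/\rho^4\leq\delta/\rho^3$. Hence
\begin{equation}\label{est}
-\frac{\rho^2}{\delta}\Re\langle H_\mu(z),z\rangle\geq1-r\Re\sigma-\frac{\delta}{64\rho^2}\Re\big(\sigma^2z_1(1+z_1)\big)-\frac{s}{32}\sqrt{1-|\sigma|^2}.
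\end{equation}
Let $y:=1-\Re\sigma\in[0,2]$. Then $1-|\sigma|^2\leq2y$ and $|1-\sigma^2|\leq2\sqrt{2y}$. From $\Re(1+z_1)=(\delta+\rho^2)/2$ we get
\[
-\Re\big(z_1(1+z_1)\big)=\Re\big((1+z_1)-(1+z_1)^2\big)\geq(\delta-\rho^2)/2,
\]
so that $-\Re(\sigma^2z_1(1+z_1))\geq(\delta-\rho^2)/2-2\rho\sqrt{2y}$. Furthermore,
\[
1-r\Re\sigma-\delta/128\geq(1-r)/2+ry\geq y/4.
\]
Thus the right-hand side of \eqref{est} is at least
\[
\frac y4+\frac{s^2}{128}-\frac{s\sqrt{2y}}{16}=\frac{(s-4\sqrt{2y})^2}{128}\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{expF}
The starlike map $F$ generated by $H_\mu$ satisfies
\[
F(z)=\left(k(z_1)+\frac{Q}{(1-z_1)^3},\ \frac{k(z_1)}{z_1}\,e^{\mu\ell(z_1)J}z'\right)+O(\|z'\|^3).
\]
\end{lemma}
\begin{proof}
Let $\tilde F$ be the explicit map on the right. Let $\mathcal I$ be the space of $\C^3$-valued power series which vanish to order at least $3$ in $z'$. The operator $\mathcal LD:=dD\cdot H_\mu+D$ preserves $\mathcal I$, and $\mathcal LF=0$ by (F2).

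We also have $\mathcal L\tilde F\in\mathcal I$. The terms of order $0$ and $1$ in $z'$ vanish by \eqref{ids}. Since $dQ(Jz')=0$, the term of order $2$ is $Q$ times the value at $z_1$ of
\[
\frac{k'}{(1+\xi)^2}-\frac{3\xi p}{(1-\xi)^4}+\frac{1-2p}{(1-\xi)^3}=\frac{1-3\xi+(3\xi-1)}{(1+\xi)(1-\xi)^3}=0.
\]

So $D:=F-\tilde F=O(\|z\|^2)$ satisfies $\mathcal LD\in\mathcal I$. Suppose $D_j$ is the homogeneous part of $D$ of least degree $j\geq2$ which is not in $\mathcal I$. Then the part of degree $j$ of $\mathcal LD$ equals $(1-j)D_j$ modulo $\mathcal I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $v=(\cos\ep,\sin\ep,0)$. By Lemma \ref{expF}, locally uniformly in $\D$,
\begin{align*}
\langle F(\xi v),v\rangle&=k+\ep^2\left(-\frac{k+\xi k'}{2}+\frac{\xi^2}{(1-\xi)^3}+k\cos(\mu\ell)\right)+O(\ep^3)\\
&=k+\ep^2\big(k\cos(\mu\ell)-k\big)+O(\ep^3).
\end{align*}
Starlikeness is invariant under unitary conjugation. So it is enough to find, for each large $m$, some $\mu\in[0,1/32]$ with $[k\cos(\mu\ell)]_m>m$.

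Let $\mu=2\nu$, with $\nu\in[\frac1{128},\frac1{64}]$. Uniformly in $\nu$ and $\xi\in\D$,
\[
ke^{i\mu\ell}=\xi(1+\xi)^{i\nu}(1-\xi)^{-2-i\nu}=2^{i\nu}(1-\xi)^{-2-i\nu}+O(|1-\xi|^{-1}).
\]
By Cauchy's formula on $|\xi|=1-1/m$, the $m$-th coefficient of the remainder is $O(\log m)$. As $k$ and $\ell$ have real coefficients, Stirling's formula gives, uniformly in $\nu$,
\[
[k\cos(\mu\ell)]_m=m\,\Re\frac{(2m)^{i\nu}}{\Gamma(2+i\nu)}+O(\log m).
\]
For large $m$, the argument of the quotient varies by more than $2\pi$ as $\nu$ runs through its interval. We can thus choose $\nu$ so that the quotient is positive. Finally,
\[
|\Gamma(2+i\nu)|^2=(1+\nu^2)\frac{\pi\nu}{\sinh\pi\nu}\leq\frac{1+\nu^2}{1+\pi^2\nu^2/6},
\]
and on our interval this is bounded by a constant less than $1$.
\end{proof}

\section{A linear lower bound for the coefficient $a^1_{0,m}$}\label{secshear}

\begin{proof}[Proof of Theorem \ref{shear}]
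Let $m\geq5$ and $x:=4/(m^2-4)$. Apply \eqref{pre} to $\Phi\in S^0(\B^2)$ and $h:=k^{-1}(xk)$. This gives $B_m\geq\frac{3\sqrt3}{2}[h^2/x]_m$. By Lagrange inversion,
\[
k^{-1}(y)^2=\sum_{j\geq2}(-1)^j\frac2j\binom{2j}{j-2}y^j.
\]
Since $[k^j]_m=\binom{m+j-1}{2j-1}$, we obtain $[h^2/x]_m=\sum_{j=2}^m(-1)^jt_j$, where
\[
t_2=\frac{2m(m^2-1)}{3(m^2-4)},\qquad\frac{t_{j+1}}{t_j}=\frac{4(m^2-j^2)}{(m^2-4)(j-1)(j+3)}<1.
\]
The sum is alternating with decreasing terms, and $t_5/t_4\leq4/21$. Hence
\[
[h^2/x]_m\geq t_2-t_3+\frac{17}{21}t_4=\frac{2m}{3}\cdot\frac{(m^2-1)(131m^2-864)}{315(m^2-4)^2}\geq\frac{2m}{3}\cdot\frac{131}{315},
\]
the last inequality being equivalent to $53m^2\geq1232$. So $B_m\geq\frac{131\sqrt3}{315}m>0.72\,m$.

To conclude, $u_m^2<e(m+1)<(0.72\,m)^2$ for $m\geq7$, and $u_6^2=7^7/6^6<18<(0.72\cdot6)^2$.
\end{proof}

\section{The asymptotic lower bound}\label{secasym}

\subsection{Trajectories on the sphere}
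Let $\Omega(z)$ be a $2\times2$ matrix depending linearly on $z\in\C^2$, with operator norm $\|\Omega(z)\|\leq\|z\|$. Set
\[
u:=(I+\Omega(z))^{-1}z,\qquad G_\Omega(z):=z-2u=-(I-\Omega(z))u.
\]
Then $G_\Omega\in\M$, because
\begin{equation}\label{GO}
-\Re\langle G_\Omega(z),z\rangle=(1-\|z\|^2)\|u\|^2+\big(\|z\|^2\|u\|^2-\|\Omega(z)u\|^2\big).
\end{equation}

\begin{definition}
Let $\theta\in\R$ and $|\psi|\leq\pi/4$. We say that $\Omega$ as above is {\sl adapted} to $(\theta,\psi)$ if it has real coefficients, $\det\Omega(\e(\theta))\neq-1$, and
\[
\Omega(\e(\theta))\,\e(\theta+\psi)=\e(\theta-\psi).
\]
\end{definition}

In this case put $W:=\Omega(\e(\theta))$. The range of $I+W$ contains $\e(\theta)$, and we claim that $I+W$ is invertible. Indeed, if the contraction $W$ has eigenvalue $-1$, the corresponding eigenvector is orthogonal to the range of $I+W$. Then $W\e'(\theta)=-\e'(\theta)$, hence $W\e(\theta)=\e(\theta)$ and $\det W=-1$, which is excluded. Thus $G_\Omega$ is holomorphic near $z=\e(\theta)$, and at this point
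\begin{equation}\label{speed}
u=\frac{\e(\theta+\psi)}{2\cos\psi},\qquad G_\Omega=-\tan\psi\;\e'(\theta).
\end{equation}

\begin{lemma}\label{pole}
Let $\Omega_t$ be adapted to $(\theta(t),\psi(t))$ for $0\leq t\leq T$, where $\dot\theta=-\tan\psi$ and the data consist of finitely many continuous pieces on closed intervals. Let $\v_t$ be the flow of $G_{\Omega_t}$ and $v:=\e(\theta(T))$. Let $F\in S^0(\B^2)$ satisfy $F(\xi v)=k(\xi)v$, and put $f:=e^TF\circ\v_T$. Then
\[
s^2f\big((1-s)\e(\theta(0))\big)\longrightarrow\exp\left(-\int_0^T\tan^2\psi\,dt\right)v
\]
as $s\to0$ in any closed subsector of $\{\Re s>0\}$.
\end{lemma}
\begin{proof}
By \eqref{speed}, $\e(\theta(t))$ is a trajectory, near which the vector fields are holomorphic. So $\v_t$ extends holomorphically near $\e(\theta(0))$. Let $z(t):=\v_t((1-s)\e(\theta(0)))$. Then $z(t)=\e(\theta(t))+O(s)$ and
\[
z(T)=av+bv^\perp,\qquad a=1-\lambda s+O(s^2),\quad b=O(s),
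\]
where $v^\perp:=\e'(\theta(T))$. The number $\lambda$ is real, because the vector fields have real coefficients.

To compute $\lambda$, let $s>0$. The last term in \eqref{GO} is smooth and nonnegative in a full neighbourhood of $\e(\theta(t))$, and vanishes at that point. Hence it is $O(s^2)$ at $z(t)$, and by \eqref{speed}
\[
\frac{d}{dt}(1-\|z\|^2)=\frac{1-\|z\|^2}{2\cos^2\psi}+O(s^2).
\]
Therefore $2\log\lambda=T+\int_0^T\tan^2\psi\,dt$.

Now let $s\to0$ in a sector, so that $1-|a|$ is comparable to $|s|$. By (F3), $F(av+wv^\perp)=O(|s|^{-2})$ on the disc $|w|^2\leq(1-|a|^2)/2$. The Schwarz lemma on this disc gives $F(z(T))=k(a)v+O(|s|^{-3/2})$. So the limit is $e^T\lambda^{-2}v$, as claimed.
\end{proof}

\subsection{Steering two points at once}
Given $(\theta,\psi)$, let $(\theta_1,\theta_2,\theta_3):=(\theta,\theta+\psi,\theta-\psi)$, $c_j:=\cos\theta_j$, $s_j:=\sin\theta_j$ and
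\[
2q:=c_1^2+c_2^2+c_3^2-1=\cos^2\theta+\cos2\theta\cos2\psi.
\]
With $\{i,j,l\}=\{1,2,3\}$, define
\[
\Omega_{\theta,\psi}(z):=\begin{pmatrix}b_0z_1&b_3z_2\\ b_2z_2&b_1z_1\end{pmatrix},\qquad b_0:=\frac{q}{c_1c_2c_3},\quad b_j:=\frac{c_j^2-q}{c_js_is_l}.
\]
If $q=0$, this is understood as $b_0=0$ and $b_j=c_j/(s_is_l)$. Norms of the associated trilinear forms also occur in the study of three-qubit states, see \cite{TPT}; we argue directly. Let $\theta_*:=\arccos(1/\sqrt3)$.

\begin{lemma}\label{adapt}
The matrix $\Omega_{\theta,\psi}$ is adapted to both $(\theta,\psi)$ and $(-\theta,-\psi)$ in the following cases:
\begin{itemize}
\item[(a)] $\theta_*\leq\theta\leq\pi/2$ and $\tan\psi=\sqrt{1-3\cos^2\theta}/\sin\theta$;
\item[(b)] $0<\theta_0\leq\theta\leq\theta_*$ and $\psi\geq0$ is sufficiently small, depending only on $\theta_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_{\theta,\psi}$. With $S:={\rm diag}(1,-1)$ we have $\Omega(Sz)=S\Omega(z)S$, so it is enough to treat $(\theta,\psi)$. If $\theta=\pi/2$, then $\Omega(z)=z_2R_{-\pi/2}$ and the claim is clear. Assume $\theta<\pi/2$.

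In case (a) we have $q=0$, so $b_0=0$. Moreover $c_2^2c_3^2\leq s_1^4/4$, whence
\[
(b_2b_3)^2=\frac{c_2^2c_3^2}{s_1^4(c_1^2+c_2^2c_3^2)}\leq\frac1{(1+c_1^2)^2}<1.
\]
In case (b), $2q$ is a convex combination of $\cos^2\theta$ and $3\cos^2\theta-1$, so $b_0\geq0$. For $\psi=0$ we have
\[
b_0=\frac{3c_1^2-1}{2c_1^3}\leq1,\qquad b_1=b_2=b_3=\frac1{2c_1}\in\left[\tfrac12,\tfrac{\sqrt3}{2}\right].
\]
So for small $\psi$ all the $b_j$ are nonnegative and $b_0b_1,b_2b_3<1$. In both cases, then,
\begin{equation}\label{det}
|\det\Omega(\e(t))|=|b_0b_1\cos^2t-b_2b_3\sin^2t|<1\qquad\forall t\in\R.
\end{equation}

Consider the trilinear form
\[
\tau(z,u,w):=w^{\sf T}\Omega(z)u=b_0z_1u_1w_1+b_1z_1u_2w_2+b_2z_2u_1w_2+b_3z_2u_2w_1.
\]
Its coefficients are nonnegative, in case (a) after changing the signs of $z_1,u_1,w_1$ if necessary. Hence its norm is attained on real vectors, and to get $\|\Omega(z)\|\leq\|z\|$ it suffices to prove $\|\Omega(\e(t))\|\leq1$ for real $t$.

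By the definition of the $b_j$,
\[
b_0c_ic_l+b_js_is_l=c_j,\qquad b_ic_is_l+b_ls_ic_l=s_j.
\]
This means that, if we freeze two arguments of $\tau$ at the corresponding vectors $\e(\theta_i)$, $\e(\theta_l)$, we obtain the scalar product with $\e(\theta_j)$. Let $W_t:=\Omega(\e(t))$. It follows that
\[
W_\theta\e(\theta_2)=\e(\theta_3),\qquad W_\theta^{\sf T}\e(\theta_3)=\e(\theta_2),\qquad\de_t\|W_t\e(\theta_2)\|^2\big|_{t=\theta}=0.
\]
In an orthonormal basis starting with $\e(\theta_2)$, the matrix $I-W_t^{\sf T}W_t$ thus has first diagonal entry $O((t-\theta)^2)$ and off-diagonal entries $O(t-\theta)$. So its determinant has a double zero at $t=\theta$. This determinant is a polynomial of degree at most $2$ in $\sin^2t$, with quadratic coefficient $(b_0b_1+b_2b_3)^2$. Since $0<\theta<\pi/2$, we conclude that
\[
\det(I-W_t^{\sf T}W_t)=(b_0b_1+b_2b_3)^2(\sin^2t-\sin^2\theta)^2\geq0.
\]
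If one singular value of $W_t$ exceeded $1$, the other would therefore be at least $1$, contradicting \eqref{det}.
\end{proof}

\begin{proposition}\label{two}
Let $j\in\{1,2\}$ and $\gamma<\Lambda$. There exist $f=(f_1,f_2)\in S^0(\B^2)$ and $c>\max\{\gamma/2,0\}$ such that, for both signs, $s^2f_j(0,\pm(1-s))\to c$ as $s\to0$ in closed subsectors of $\{\Re s>0\}$.
\end{proposition}
\begin{proof}
Fix a small $\theta_0>0$, and then a small $\psi_0>0$. We move the points $\e(\pm\pi/2)=(0,\pm1)$ in three steps, keeping track of $\int\tan^2\psi\,dt$, which is the same for both points.

First, use Lemma \ref{adapt}(a) with $\cos\theta(t)=\sin(\sqrt3\,t)/\sqrt3$ for $0\leq t\leq\pi/(2\sqrt3)$. This solves $\dot\theta=-\tan\psi$ and takes the points to $\e(\pm\theta_*)$. Here
\[
\int\tan^2\psi\,dt=\int_0^{\pi/(2\sqrt3)}\left(3-\frac{2}{1-\frac13\sin^2(\sqrt3\,t)}\right)dt=\frac\pi2(\sqrt3-\sqrt2).
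\]

Second, use Lemma \ref{adapt}(b) with $\psi=\psi_0$ until the points reach $\e(\pm\theta_0)$.

Third, note that
\[
\Omega^{\omega,\psi}(z):=R_{\omega-\psi}\,\Omega_{\theta_0,0}(R_{-\omega}z)\,R_{-\omega-\psi}
\]
is adapted to both $(\omega\pm\theta_0,\psi)$. Use it with $\psi=-\psi_0$ and $\dot\omega=\tan\psi_0$, while $\omega$ goes from $0$ to $\omega_j:=(j-1)\pi/2$. The last two steps add at most $\pi\tan\psi_0$ to the integral.

Let $v_\pm:=\e(\omega_j\pm\theta_0)$ and $\Omega:=\Omega^{\omega_j,0}$. Since $\Omega(v_\pm)v_\pm=v_\pm$, we have $G_\Omega(\xi v_\pm)=-\xi p(\xi)v_\pm$. So the map $F$ generated by $G_\Omega$ satisfies $F(\xi v_\pm)=k(\xi)v_\pm$. The $j$-th coordinate of $v_\pm$ is $\cos\theta_0$. Lemma \ref{pole} now gives the required limit, with
\[
2c\geq\Lambda e^{-\pi\tan\psi_0}\cos\theta_0.\qedhere
\]
\end{proof}

\subsection{From poles to coefficients}

\begin{lemma}\label{coef}
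Let $g$ be holomorphic in $\D$ with $|g(\xi)|\leq(1-|\xi|)^{-2}$. Assume that, for both signs, $s^2g(\pm(1-s))\to c>0$ as $s\to0$ in closed subsectors of $\{\Re s>0\}$. Let $\gamma<2c$. Then for every large $m$ there is a univalent $h_m:\D\to\D$ with $h_m(0)=0$, $h_m'(0)>0$ and $|[g\circ h_m]_m|>\gamma m$.
\end{lemma}
\begin{proof}
Fix $0<\eta<1/2$. Let $\beta=0$ for even $m$ and $\beta=\pi/2$ for odd $m$. Define
\[
h_m(\xi):=\xi e^{-P_m(\xi)/m},\qquad P_m(\xi):=\eta\big(1+m(1-\xi^2)\big)^{3/4}+i\beta\xi.
\]
Since $\cos(3\pi/8)>1/3$ and $|\Im\xi|\leq|1-\xi^2|$, for large $m$ we have
\begin{equation}\label{ReP}
\Re P_m(\xi)\geq\tfrac\eta4\,|1+m(1-\xi^2)|^{3/4},\qquad|P_m'(\xi)|<m\qquad\forall\xi\in\D.
\end{equation}
So $h_m$ maps $\D$ into $\D$ and is starlike, hence univalent. Clearly $h_m'(0)>0$.

By Cauchy's formula, with $s=1+iy$,
\[
\frac{[g\circ h_m]_m}{m}=\sum_\pm\frac{(\pm1)^m}{2\pi}\int_{|y|\leq\pi m/2}m^{-2}g\big(h_m(\pm e^{-s/m})\big)e^s\,dy.
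\]
By \eqref{ReP}, on the range of integration $1-|h_m(\pm e^{-s/m})|\geq c_\eta|s|^{3/4}/m$, with $c_\eta>0$ independent of $m$. Hence the integrands are $O(|s|^{-3/2})$ uniformly in $m$. By dominated convergence, if $m\to\infty$ with fixed parity, the expression above tends to
\[
\sum_\pm(\pm1)^m\frac{c}{2\pi}\int_\R\frac{e^s\,dy}{\big(s+\eta(1+2s)^{3/4}\pm i\beta\big)^2}.
\]
As $\eta\to0$, this tends to $c\,(e^{-i\beta}+(-1)^me^{i\beta})$, which has modulus $2c$. It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $\gamma<\Lambda$ and $j\in\{1,2\}$, and take $f$ from Proposition \ref{two}. By (F3), Lemma \ref{coef} applies to $g:=f_j(0,\cdot)$. Since $h_m'(0)\leq1$, by \eqref{pre} there is, for every large $m$, a map in $S^0(\B^2)$ with $|a^j_{0,m}|>\gamma m$. For $j=1$ this gives $B_m>\gamma m$. For $j=2$, exchanging the two variables gives $A_m>\gamma m$.
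\end{proof}

\begin{remark}
We do not claim that $\Lambda$ is optimal, and we do not know whether $A_m$ and $B_m$ are $O(m)$; the growth estimate (F3) gives only $O(m^2)$. Our results also leave undecided the inequality $B_m\leq u_m$ for $m=3,4,5$, the conjecture for starlike maps of $\B^2$, and Gong's conjecture for starlike maps of the polydisc (see \cite[Conjecture 1.1]{ASD}).
\end{remark}

\end{document}
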